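\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
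\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\iprod}[1]{\langle#1\rangle}

\title{List-Decodable Manifold Recovery:\\ Dimension Independent Lists in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study list-decodable recovery when the inliers lie on an unknown \emph{manifold} rather than a subspace. An $\alpha$ fraction of the input is drawn from the Gaussian measure restricted to $M\subseteq\R^d$, possibly reweighted by an unknown log-Lipschitz density, and the rest is adversarial. Known list-decoding algorithms for subspaces and linear regression use the fact that two candidates sharing many inliers are close. For manifolds this is false.

We show that every manifold of bounded codimension and bounded Gaussian volume can nevertheless be list-decoded, to any constant accuracy, in polynomial time and with a list of size independent of $d$. No parametric form and no curvature bound is assumed. For a hypersurface of Gaussian volume $\Gamma$ we recover the enclosed region up to measure $\eps$, with exponent $\widetilde O(\Gamma^2/\alpha^2\eps^2)$ in $d$. In higher codimension we recover the parity of intersections with random discs, which for regular $M$ determines a thin tube around it. As a consequence, \emph{all Lipschitz functions} of Gaussian covariates can be list-decoded in polynomial time, even when the mean and covariance are unknown.

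For constant $\alpha$ the optimal list size for hypersurfaces is $\exp(\exp(\Theta(\Gamma^2/\eps^2)))$, and our algorithm attains it. For general log-concave covariates no dimension independent list exists. The algorithm is spectral. In its analysis the logarithmic Sobolev inequality takes the place of certifiable anti-concentration.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

Suppose that one percent of a data set in $\R^d$ was sampled from an unknown curved surface, and that an adversary who saw these points supplied the other ninety-nine percent. Nothing is known about the equation of the surface. Can we find it, up to a list of candidates whose size does not grow with $d$?

For flat surfaces we can. Raghavendra and Yau~\cite{RY20b} and Bakshi and Kothari~\cite{BK21} gave the first algorithms for list-decodable subspace recovery, the latter with dimension independent error, and Ivkov and Kothari~\cite{IK22} later obtained exact recovery. These algorithms, like those for list-decodable linear regression~\cite{KKK19,RY20a}, rest on one principle: \emph{two candidates that explain many of the same inliers are close}. Anti-concentration and hypercontractivity are the hypotheses that make the principle true, and their sum-of-squares certificates make it algorithmic. Subsequent work has found such certificates for more distributions~\cite{BKRTV24,DHPT25,Sto26}, while the structure being recovered has remained linear.

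For curved surfaces the principle fails. Two Lipschitz functions can coincide on most of the space and differ on the rest. Worse, two surfaces that meet can be cut along their intersection and reglued, so that they give rise to exponentially many surfaces, each consistent with the data. Methods from manifold estimation do not help either, because they need a number of samples exponential in the intrinsic dimension, which here is close to $d$. It is thus unclear whether a short list exists at all.

In this work we show that it does, and that it can be found in polynomial time. We use only two properties of the surface: it has no boundary, and its Gaussian volume is bounded.

\paragraph{Why nonparametric list decoding?} Two standard uses of list decoding are learning mixtures and learning from a large untrusted sample together with a small trusted one~\cite{BBV08,CSV17}. Our results extend both beyond linear models. For example, given a mixture of a constant number of Lipschitz neural networks, of any depth and width and with no separation, we compute a constant-size list that approximates every component. A dimension independent number of trusted examples from one component then selects its approximation from the list.

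\subsection{Our Results}

Let $\gamma$ be the standard Gaussian measure and $\varphi_d$ its density on $\R^d$, $d\ge2$. Throughout, $\alpha,\eps\in(0,1/2]$, and all numerical parameters are given to the algorithm.

\begin{model}[Additive outliers]\label{model}
An \emph{$\alpha$-sample from $\cD$} consists of $\alpha n$ i.i.d.\ points from $\cD$ (the inliers) and $(1-\alpha)n$ points chosen by an adversary who sees the inliers. The points are presented in arbitrary order.
\end{model}

This is the corruption model of~\cite{BK21}. For a set $M\subseteq\R^d$ of codimension $c$, define its \emph{Gaussian volume measure} by
\[
\vol_M=(2\pi)^{c/2}\,\varphi_d\cdot\mathcal H^{d-c}|_M ,
\]
where $\mathcal H^{d-c}$ is Hausdorff measure. For the topological boundary $\partial A$ of a set we always take $c=1$.

\begin{definition}
Let $\Gamma\ge1$ and $L\ge0$. A distribution $\cD$ is \emph{$(\Gamma,L)$-spread on $M$} if $\vol_M\le\Gamma e^{V}\cD$ as measures, for some $L$-Lipschitz $V\colon\R^d\to\R$ with $\E_\gamma V=0$. The function $V$ is unknown to the algorithm.
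\end{definition}

The basic example is $\vol_M$ normalized to be a probability measure. It is $(\Gamma,0)$-spread if $\vol_M$ has mass at most $\Gamma$. For a linear subspace with projector $\Pi$ we have $\vol_M=\cN(0,\Pi)$, so $\Gamma=1$ and we obtain Gaussian subspace recovery.

We say that an algorithm has \emph{complexity $\kappa$} if, for every $n\ge d^{O(\kappa^2\log^2\kappa)}$, it outputs a list $\cL$ of size $\exp(\exp(O(\kappa^2)))$ in time $|\cL|\cdot n^{O(1)}$ and succeeds with probability at least $0.9$. Running times count real arithmetic operations, with Gaussian sampling and eigendecomposition as primitives.

\begin{theorem}[Hypersurface recovery]\label{thm:hyper}
Let $A\subseteq\R^d$ be any Borel set and let $\cD$ be $(\Gamma,L)$-spread on $\partial A$. There is an algorithm of complexity
\[
\kappa=O\Big(\frac{\Gamma}{\alpha\eps}\Big)\cdot e^{O(L\sqrt{\log(1/\eps)})}
\]
that, given an $\alpha$-sample from $\cD$, outputs a list containing a set $\hat A$ with $\gamma(\hat A\triangle A)\le\eps$.
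\end{theorem}

\paragraph{Higher Codimension.} A manifold of codimension $c\ge2$ encloses nothing, so we probe it with random $c$-dimensional discs. Fix $r\in(0,1/2]$. A matrix $Z=(z,B)\in\R^{d\times(c+1)}$, with first column $z$, defines the disc
\begin{equation}\label{eq:disc}
w\mapsto\sqrt{1-|w|^2}\,z+Bw,\qquad w\in\R^c,\ |w|\le r .
\end{equation}
If $Z$ is standard Gaussian, so is each point of the disc. Let $\odd_M(Z)\in\{0,1\}$ be the parity of the number of $w$ that are mapped into $M$.

\begin{theorem}[Manifold recovery]\label{thm:codim}
Let $M\subseteq\R^d$ be a properly embedded smooth manifold of codimension $c$ without boundary, and let $\cD$ be $(\Gamma,L)$-spread on $M$. For every $r\in(0,1/2]$ there is an algorithm of complexity $\poly(c,\Gamma,1/\alpha,1/\eps)\cdot e^{O(L^2+L\sqrt c)}$ that, given an $\alpha$-sample from $\cD$, outputs a list containing a polynomial $p$ with $\E_{Z\sim\gamma}(p(Z)-\odd_M(Z))^2\le\eps$.
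\end{theorem}

Smoothness is used only qualitatively, and no bound on curvature or reach enters. For regular manifolds the guarantee becomes Euclidean.

\begin{corollary}[Recovering a tube]\label{cor:tube}
Fix $c,K,j,\Gamma\ge1$ and $L\ge0$. Let $F\colon\R^d\to\R^c$ be smooth and $1$-Lipschitz with $\norm{\nabla^2F}_F\le K$ everywhere, and suppose that all $c$ singular values of $\nabla F(x)$ are at least $1/K$ whenever $|F(x)|\le1/K$. Let $\cD$ be $(\Gamma,L)$-spread on $M=F^{-1}(0)$. There is $C=C(c,K,j)$ such that for every $r\le1/C$, an algorithm of complexity $\poly(1/\alpha r)$, given an $\alpha$-sample from $\cD$, outputs a list containing a set $T$ with
\[
\{x:\dist(x,M)\le r/C\}\subseteq T\subseteq\{x:\dist(x,M)\le Cr\}
\]
up to a set of Gaussian measure $r^j$.
\end{corollary}

For comparison, such a tube around a subspace has measure $\Theta(r^c)$, and $j$ may be much larger than $c$.

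\paragraph{Nonparametric Regression.} The graph of a function is a hypersurface, which leads to the next result.

\begin{theorem}[List-decodable Lipschitz regression]\label{thm:reg}
Suppose that we are given an $\alpha$-sample from the law of $(x,f(x))$, for an unknown $f\colon\R^d\to\R$.
\begin{enumerate}
\item If $x\sim\gamma$ and $f$ is $1$-Lipschitz, an algorithm of complexity $O(\sqrt{\log(1/\eps)}/\alpha\eps)$ outputs a list containing $\hat f$ with $\E|\hat f(x)-f(x)|\le\eps$.
\item If $x\sim\cN(\mu,\Sigma)$ with $\mu$ and $\Sigma\succ0$ unknown, and $|f(x)-f(x')|\le|\Sigma^{-1/2}(x-x')|$, then $d^{O_{\alpha,\eps}(1)}$ samples and time suffice to output, with probability $0.9$, a list of size $O_{\alpha,\eps}(1)$ containing $\hat f$ with $\Pr[|\hat f(x)-f(x)|>\eps]\le\eps$.
\end{enumerate}
\end{theorem}

Part 2 calls the algorithm of~\cite{IK22} and inherits its polynomial dependence on bit complexity. Theorem~\ref{thm:reg-general} extends part 1 to Sobolev functions and to unknown non-Gaussian covariate densities. All of the algorithms above, except that of part 2, also tolerate an adversarial displacement of every inlier by $\kappa^{-C}$, for an absolute constant $C$.

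\paragraph{The Optimal List Size.} Both exponentials in our list size are necessary.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\alpha\le1/2$, $\Gamma\ge1$, and let $\eps$ be smaller than an absolute constant. Regardless of its running time and sample size, an algorithm that succeeds with probability $1/2$ needs a list of size
\begin{enumerate}
\item $\exp(\exp(\Omega(\Gamma^2/\eps^2)))$ in the setting of Theorem~\ref{thm:hyper} with $L=0$, for large $d$;
\item $\exp(\exp(\Omega(1/\eps^2)))$ in the setting of Theorem~\ref{thm:reg}(1), for large $d$;
\item $\exp(\Omega(d))$ if, in Theorem~\ref{thm:reg}(1), the coordinates of $x$ are i.i.d.\ standard exponential.
\end{enumerate}
\end{theorem}

\paragraph{Discussion and Comparison with Prior Work.} We know of no earlier dimension independent list size bound for these problems, even for inefficient algorithms. For constant $\Gamma,L,\eps$, Theorem~\ref{thm:hyper} uses polynomials of degree $\widetilde O(1/\alpha^2)$. Up to logarithms, this is the degree of the Gaussian anti-concentration certificate that~\cite{BK21} use for linear subspaces. Statistical query lower bounds for linear regression~\cite{DKPPS21} suggest that the exponent must grow with $1/\alpha$. We do not improve the linear case, where~\cite{BK21,IK22} allow unbounded codimension and give shorter lists and higher accuracy.

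Karmalkar, Klivans and Kothari~\cite{KKK19} showed that list-decodable regression can be impossible without anti-concentration. Their covariates are discrete, so there is no conflict with Theorem~\ref{thm:reg}. Our results do need the outliers to be additive. An adversary who could overwrite about half of a full sample could erase every nonzero label of $f(x)=\max(x_i,0)$ and so hide $i$.

\subsection{Related Work}

The closest work in technique is that of Chen, Compton, Kane and Li~\cite{CCKL25} on high-accuracy list-decodable mean estimation. They bound a list size by Gaussian isoperimetry, and their algorithm filters the data, finds a low-dimensional subspace and searches it. We follow this outline, with a subspace of functions that is found and bounded by different means. Our filter is a variant of the polynomial filters of~\cite{DKS18,KSTV25}. The second of these papers treats classification under heavy contamination, with an error that grows with the number of mislabeled outliers. Gaussian surface area was introduced as a measure of learning complexity, for labeled examples, in~\cite{KOS08}.

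Enumerating a low eigenspace comes from algorithms for unique games~\cite{Kol11,ABS15}. The idea that a defective log-Sobolev inequality limits the low spectrum appears in work of Miclo~\cite{Mic15} and Wang~\cite{Wan14}, who use higher-order Cheeger inequalities~\cite{LOT14}. Our Lemma~\ref{lem:rank} is a quantitative statement of this kind, with a direct proof. Spectral partitioning has been used to reconstruct surfaces in $\R^3$~\cite{KSO04}. Manifold estimation with noise and clutter is well studied in low intrinsic dimension~\cite{GPVW12,FILN19}.

\section{Technical Overview}

Consider first a hypersurface $\partial A$. Instead of comparing candidates in pairs, we build one object from the data that constrains all of them.

\paragraph{Finding walls.} Add Gaussian noise of a small width $\sigma$ to every point. Near $\partial A$ the inliers now have density about $1/(\sigma\Gamma)$ relative to $\gamma$. Outliers can only increase the density of the data, and by Markov's inequality that density exceeds $1/\eps$ on a set of measure at most $\eps$. So for $\sigma\ll\alpha\eps/\Gamma$, the region of high density is a small set of ``walls'' containing a neighborhood of $\partial A$. Densities cannot be estimated in high dimension, but a polynomial filter finds a set $S$ that serves the same purpose.

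\paragraph{Counting rooms.} Away from the walls, $\1_A$ is locally constant. The walls may form exponentially many rooms, but they are thick, and in Gaussian space a thick wall around a tiny room is much heavier than the room itself. This suggests that boundedly many rooms carry almost all of the measure.

Our walls have leaks, so we need a spectral form of this argument. Let $\chi$ be a Lipschitz cutoff that vanishes on the walls, and put
\begin{equation}\label{eq:Q}
Q(p)=\int\big(\chi^2|\nabla p|^2+(1-\chi)^2p^2\big)\,d\gamma .
\end{equation}
We show that $\1_A$ is close to a low-degree polynomial with small $Q$. We also show that the number of small eigenvalues of $Q$ is bounded in terms of the Lipschitz constant of $\chi$ alone. For this we send $N$ eigenfunctions through a Gaussian channel. Their orthogonality forces the channel to reveal $\Omega(\log N)$ bits about its input, and the log-Sobolev inequality says that slowly varying functions cannot reveal so much. The list is a net of the low eigenspace.

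\paragraph{Higher codimension.} As a disc moves, $\odd_M$ changes only when the rim of the disc crosses $M$. The discs whose rim meets $M$ form a hypersurface in the space of discs. We can sample from it by attaching a random disc to an inlier. This reduces codimension $c$ in $\R^d$ to codimension one in $\R^{d(c+1)}$.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm and $\norm{\cdot}$ for the norm of $L^2(\gamma)$. Let $\cP_k$ be the polynomials of degree at most $k$, let $g^{\le k}$ be the projection of $g$ onto $\cP_k$, and let $g^{>k}=g-g^{\le k}$. If $g^{=i}$ is the Hermite component of degree $i$, then $\norm{\nabla g}^2=\sum_ii\norm{g^{=i}}^2$.

For $\sigma\in(0,1)$ let $\rho_\sigma=\sqrt{1-\sigma^2}$ and $U_\sigma g(z)=\E g(\rho_\sigma z+\sigma G)$, where $G\sim\gamma$. The operator $U_\sigma$ is self-adjoint and multiplies $g^{=i}$ by $\rho_\sigma^i$. For a measure $\nu$ put
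\begin{equation}\label{eq:mehler}
U_\sigma\nu(z)=\int\frac{\sigma^{-d}\varphi_d((x-\rho_\sigma z)/\sigma)}{\varphi_d(x)}\,d\nu(x).
\end{equation}
The kernel is symmetric in $x$ and $z$. Hence $\int U_\sigma\nu\,d\gamma$ is the mass of $\nu$, and if $x\sim\nu$ then $\rho_\sigma x+\sigma G$ has density $U_\sigma\nu$ with respect to $\gamma$.

We use the Gaussian Poincar\'e, concentration and hypercontractive inequalities, and the area and coarea formulas, without further comment.

\begin{fact}[Gaussian isoperimetry, see~\cite{CFMP11}]\label{fact:iso}
Every Borel set $A$ satisfies $\vol_{\partial A}(\R^d)\ge2\min(\gamma(A),1-\gamma(A))$.
\end{fact}

The inequality in~\cite{CFMP11} is for the essential boundary, which is contained in $\partial A$. We have also used the concavity of the isoperimetric profile.

\begin{fact}[Log-Sobolev inequality~\cite{Gro75}]\label{fact:lsi}
For locally Lipschitz $g\in L^2(\gamma)$,
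$\Ent(g^2):=\int g^2\log g^2\,d\gamma-\norm g^2\log\norm g^2\le2\norm{\nabla g}^2$.
\end{fact}

\begin{fact}[Meyer's inequality, see~{\cite[Section 1.5]{Nua06}}]\label{fact:meyer}
For $1<p<\infty$ and smooth $g$, the $L^p(\gamma)$ norm of $\Delta g-\iprod{x,\nabla g}$ is at most $C_p$ times that of $|\nabla g|+\norm{\nabla^2g}_F$, with $C_p$ independent of $d$.
\end{fact}

For $a\in(0,1]$, call $g$ \emph{$a$-smooth} if $g(x)=\E F(x+aG)$ for some Borel $F\colon\R^d\to[0,1]$. Averages of $a$-smooth functions are $a$-smooth. So is $x\mapsto g(\rho x+b)$ for $0<\rho\le1$, since the excess noise can be absorbed into $F$. In particular, $U_\sigma F$ and $U_\tau U_\sigma F$ are $\sigma$-smooth.

\begin{lemma}\label{lem:smooth}
An $a$-smooth function $g$ is $1/a$-Lipschitz and satisfies $\norm{g^{>k}}^2\le e^{-a^2k/2}$ and $\norm{\nabla g^{>k}}^2\le2a^{-2}e^{-a^2k/4}$. If $g_1,\dots,g_q$ are $a$-smooth and $\Phi\colon[0,1]^q\to[0,1]$ is affine in each variable, then $\Phi(g_1,\dots,g_q)$ is $a/\sqrt q$-smooth.
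\end{lemma}

\begin{proof}
The Lipschitz bound follows from $\nabla g(x)=a^{-1}\E[F(x+aG)G]$. With $\rho=(1+a^2)^{-1/2}$ we have $g=U_{a\rho}[F(\cdot/\rho)]$ and $\rho^{2i}\le e^{-a^2i/2}$. The tail bounds follow, using $ie^{-a^2i/4}\le2/a^2$. Finally,
\[
\Phi(g_1,\dots,g_q)(x)=\E\Phi\big(F_1(x+aG_1),\dots,F_q(x+aG_q)\big)
\]
for independent $G_i$. Their average $\bar G$ has law $\cN(0,I/q)$ and is independent of the differences $G_i-\bar G$. Integrating out these differences proves the last claim.
\end{proof}

\section{List-Decodable Hypersurface Recovery}

We prove a stronger form of Theorem~\ref{thm:hyper}, in which the inliers may miss a part of the boundary that has small Gaussian capacity. All our other algorithms reduce to it.

\begin{theorem}\label{thm:master}
Let $\Lambda\ge1$ and $\kappa=\Lambda/(\alpha\eps)$. Let $A$ be a Borel set and $\cD$ a distribution. Suppose that there are a locally Lipschitz $\psi\colon\R^d\to[0,1]$ and a measurable $J\ge0$ with
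\begin{equation}\label{eq:cover}
\norm{\nabla\psi}^2+\norm{1-\psi}^2\le\eps,\qquad \psi\cdot\vol_{\partial A}\le J\cdot\cD,\qquad \E_\cD(J-\Lambda)_+\le\eps/\kappa .
\end{equation}
Then Algorithm~\ref{alg} has complexity $\kappa$. Given an $\alpha$-sample from $\cD$, with probability $0.99$ its list contains $p$ with $\norm{p-\1_A}^2=O(\eps)$. This remains true if each inlier is moved by at most $\kappa^{-C}$, for an absolute constant $C$.
\end{theorem}

\begin{remark}\label{rem:moment}
The last condition in~\eqref{eq:cover} holds if $J\le\Lambda$. Since $(J-\Lambda)_+\le J^3/\Lambda^2$, it also holds if $\Lambda\ge\E_\cD J^3/(\alpha\eps^2)$.
\end{remark}

With $C_0$ a large absolute constant, set
\[
\sigma=\frac1{1600\kappa},\qquad\tau=\frac\sigma{40},\qquad\ell=\Big\lceil\log_2\frac1{\eps\sigma^2}\Big\rceil=O(\log\kappa),\qquad k=\Big\lceil\frac{C_0\ell^2}{\sigma^2}\Big\rceil .
\]

\begin{mdframed}
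\begin{algorithm}[List-Decodable Hypersurface Recovery]\label{alg}\mbox{}
\begin{description}
\item[Given:] Points $x_1,\dots,x_n\in\R^d$ and parameters $\alpha,\eps,\Lambda$.
\item[Output:] A list of polynomials of degree at most $k$.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Let $z_i=\rho_\sigma x_i+\sigma g_i$ for independent $g_i\sim\gamma$. Let $s$ be the zero polynomial.
\item While some $p\in\cP_k$ with $\norm p=1$ has $\frac1n\sum_{i:\,s(z_i)<1}p(z_i)^2>1/\eps$, add $tp^2$ to $s$, where $t>0$ is the least value at which one more $s(z_i)$ reaches $1$.
\item Let $S=\{z:s(z)\ge1\}$ and $\chi=\min\big(1,(2-8U_\tau\1_S)_+\big)$. Define $Q$ by~\eqref{eq:Q}. By sampling from $\gamma$, compute a positive semidefinite form $\hat Q$ on $\cP_k$ with $|\hat Q(p)-Q(p)|\le\frac\eps{16}\norm p^2$.
\item Let $\cW$ be the span of the eigenvectors of $\hat Q$, relative to $\norm\cdot^2$, with eigenvalue at most $1/32$. Output a grid that is a $\sqrt\eps$-net of the unit ball of $\cW$.
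\end{enumerate}
\end{description}
\end{algorithm}
\end{mdframed}

\subsection{Analysis of Algorithm~\ref{alg}}

The analysis has three parts: the walls are small, the target has low energy, and few functions have low energy.

\begin{lemma}[Filter]\label{lem:filter}
Step 2 ends within $n$ iterations. At its end, $\gamma(S)\le\eps$ and $\frac1n\sum_{i:\,z_i\notin S}p(z_i)^2\le\norm p^2/\eps$ for all $p\in\cP_k$.
\end{lemma}

\begin{proof}
Each iteration puts a new $z_i$ into $S$. It increases $\E_\gamma s$ by $t$, and it increases $\frac1n\sum_i\min(s(z_i),1)$ by more than $t/\eps$. The latter quantity never exceeds $1$, so $\E_\gamma s\le\eps$. As $s\ge0$, Markov's inequality gives $\gamma(S)\le\eps$. The last claim is the stopping condition.
\end{proof}

\begin{lemma}[The target has low energy]\label{lem:target}
Under the hypotheses of Theorem~\ref{thm:master}, with probability $0.995$ there is $p_*\in\cP_k$ with $\norm{p_*}\le1$, $\norm{p_*-\1_A}^2=O(\eps)$ and $Q(p_*)=O(\eps)$.
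\end{lemma}

\begin{lemma}[Few functions have low energy]\label{lem:rank}
Let $\chi\colon\R^d\to[0,1]$ be any $B$-Lipschitz function and define $Q$ by~\eqref{eq:Q}. If $p_1,\dots,p_N$ are orthonormal polynomials in $L^2(\gamma)$ with $Q(p_j)\le1/16$ for all $j$, then $\log N\le42B^2+21$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
We work in the Hermite basis, so each iteration of Step 2 is an eigenvector computation. Each entry of $Q$ is a sum of two expectations of a $[0,1]$-valued weight times a polynomial with second moment $d^{O(k)}$. We estimate them from $d^{O(k)}$ Gaussian points, estimating $\chi$ at each point from $d^{O(k)}$ further samples. The resulting form is positive semidefinite, and by Chebyshev's inequality it has the accuracy required in Step 3 with probability $0.999$.

Every unit vector $p\in\cW$ then has $Q(p)\le1/16$. The function $\chi$ is $8/\tau$-Lipschitz, so Lemma~\ref{lem:rank} gives $N:=\dim\cW\le\exp(O(\kappa^2))$. A cubic grid of spacing $\sqrt{\eps/N}$ is therefore a net of size $\exp(\exp(O(\kappa^2)))$. Finally, the polynomial of Lemma~\ref{lem:target} satisfies $\dist(p_*,\cW)^2\le32\hat Q(p_*)=O(\eps)$, and its projection onto $\cW$ lies in the unit ball.
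\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
For any $L$-Lipschitz $V$ there is a $\psi$ satisfying the first condition of~\eqref{eq:cover} such that
\begin{equation}\label{eq:cutoff}
\psi(x)>0\quad\Longrightarrow\quad V(x)\le\E_\gamma V+3L\sqrt{\log(2/\eps)} .
\end{equation}
If $L=0$, take $\psi=1$. Otherwise let $t=\E_\gamma V+L\sqrt{2\log(2/\eps)}$ and $\psi=\min(1,(1-(V-t)/L)_+)$. Then $\norm{\nabla\psi}^2+\norm{1-\psi}^2\le2\gamma(V>t)\le\eps$.

Now apply Theorem~\ref{thm:master} with $J=\Lambda=\Gamma\exp(3L\sqrt{\log(2/\eps)})$, and output the sets $\hat A=\{p\ge1/2\}$. We have $\gamma(\hat A\triangle A)\le4\norm{p-\1_A}^2$, so it remains to rescale $\eps$ by a constant.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:target}}

Let $u=U_\sigma\1_A$ and $u'=U_\sigma[(1-\psi)^2]$. Let $\xi=(J-\Lambda)_+\cD$, a measure of mass at most $\eps/\kappa$. We first show that the noisy inliers are dense wherever $u$ is far from $0$ and $1$, up to error terms.

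\begin{lemma}[Local isoperimetry]\label{lem:local}
At every point, $\min(u,1-u)\le u'+\sigma\big(\Lambda U_\sigma\cD+U_\sigma\xi+3U_\sigma|\nabla\psi|\big)$.
\end{lemma}

\begin{proof}
Consider any Borel $A$ with $\gamma(A)\le1/2$ and any locally Lipschitz $\psi$ with values in $[0,1]$. The boundary of $A\cap\{\psi>t\}$ lies in $(\partial A\cap\{\psi\ge t\})\cup\{\psi=t\}$. Apply Fact~\ref{fact:iso} to this set and integrate over $t\in(0,1)$. By the coarea formula,
\[
2\int_A\psi\,d\gamma\le\int\psi\,d\vol_{\partial A}+\sqrt{2\pi}\int|\nabla\psi|\,d\gamma .
\]
We have $1\le2\psi+(1-\psi)^2$, and $A$ and its complement have the same boundary. So every Borel $A$ satisfies
\[
\min(\gamma(A),1-\gamma(A))\le\int(1-\psi)^2d\gamma+\int\psi\,d\vol_{\partial A}+3\int|\nabla\psi|\,d\gamma .
\]
Apply this to the set $(A-\rho_\sigma z)/\sigma$ and the function $g\mapsto\psi(\rho_\sigma z+\sigma g)$. By~\eqref{eq:mehler}, the three terms on the right become $u'(z)$, $\sigma U_\sigma(\psi\vol_{\partial A})(z)$ and $3\sigma U_\sigma|\nabla\psi|(z)$. To finish, use $\psi\vol_{\partial A}\le\Lambda\cD+\xi$.
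\end{proof}

Because $(1-\rho^i)^2\le1-\rho^{2i}$, the Hermite expansion gives $\norm{u-\1_A}^2\le\int u(1-u)\,d\gamma$. Integrating Lemma~\ref{lem:local} therefore yields
\begin{equation}\label{eq:uclose}
\norm{u-\1_A}^2\le\eps+\sigma(\Lambda+\eps/\kappa+3\sqrt\eps)\le2\eps .
\end{equation}
Define the true wall $E$, its holes $H$, and the part $F$ that the filter missed:
\[
E=\{\tfrac14\le u\le\tfrac34,\ u'\le\tfrac18\},\qquad H=\Big\{U_\sigma\xi+3U_\sigma|\nabla\psi|\ge\frac1{16\sigma}\Big\},\qquad F=E\setminus(H\cup S).
\]
Markov's inequality, applied to $U_\sigma\xi$ and to $(U_\sigma|\nabla\psi|)^2$, gives the first bound below. Lemma~\ref{lem:local} gives the second.
\begin{equation}\label{eq:wall}
\gamma(H)\le\frac{32\sigma\eps}\kappa+96^2\sigma^2\eps=O(\sigma^2\eps),\qquad U_\sigma\cD\ge\frac1{16\sigma\Lambda}=\frac{100}{\alpha\eps}\ \text{ on }E\setminus H .
\end{equation}

\begin{lemma}[Polynomials do not concentrate on $F$]\label{lem:sample}
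Let $\zeta=1000^{-\ell}=\kappa^{-O(1)}$. With probability $0.995$,
\begin{equation}\label{eq:thin}
\int_F\min(p^2,1)\,d\gamma\le\frac{\norm p^2}{100}+\zeta\qquad\text{for all }p\in\cP_k .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the inliers are not moved. Their pairs $(x_i,g_i)$ are i.i.d. The events $\{s(z)<1,\ p(z)^2>t\}$, for $s\in\cP_{2k}$, $p\in\cP_k$ and $t\in\R$, are intersections of two polynomial threshold sets of degree $2k$ in $(x,g)$. Such intersections have VC dimension $d^{O(k)}$. By the Vapnik--Chervonenkis theorem, with probability $0.999$ all their empirical frequencies are within $\zeta/2$ of their probabilities.

If the inliers are moved by at most $\kappa^{-C}$, couple each $z_i$ with its unmoved version so that they differ with probability at most $\kappa^{-C}/\sigma$. For large $C$, Markov's inequality shows that with probability $0.999$ at most a $\zeta/2$ fraction differ. In both cases the frequencies are accurate to within $\zeta$.

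Integrating over $t\in(0,1)$ and using~\eqref{eq:wall} and Lemma~\ref{lem:filter}, we get
\[
\frac{100}{\alpha\eps}\int_F\min(p^2,1)\,d\gamma\le\int_{S^c}\min(p^2,1)\,U_\sigma\cD\,d\gamma\le\frac1{\alpha n}\sum_{i:\,z_i\notin S}p(z_i)^2+\zeta\le\frac{\norm p^2}{\alpha\eps}+\zeta .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:affine}
This lemma is our only use of the randomness of the inliers, and the class of events in its proof is closed under affine maps of $x$. Hence, for unmoved inliers, Theorem~\ref{thm:master} may be applied after an affine change of coordinates that depends on the data.
\end{remark}

Next we turn~\eqref{eq:thin} into an almost pointwise statement: $F$ fills a quarter of very few neighborhoods.

\begin{lemma}\label{lem:power}
If~\eqref{eq:thin} holds, then $\gamma(U_\tau\1_F\ge1/4)\le2^{-\ell}$.
\end{lemma}

\begin{proof}
Let $v=U_\tau\1_F$. For $y\in\R^d$ put $h_y(x)=v(\rho_\tau x+\tau y)^\ell$. By Lemma~\ref{lem:smooth}, $h_y$ is $\tau/\sqrt\ell$-smooth, so $\norm{h_y^{>k}}^2\le\zeta$ when $C_0$ is large. With $p=h_y^{\le k}$ we have $0\le h_y\le\min(|p|,1)+|h_y^{>k}|$. Hence~\eqref{eq:thin} gives
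\[
\int_Fh_y^2\,d\gamma\le\frac{\norm{h_y}^2}{50}+4\zeta .
\]
Average over $y\sim\gamma$. The left side becomes $\int_FU_\tau(v^{2\ell})\,d\gamma=\int v^{2\ell+1}d\gamma$, so
\[
\int v^{2\ell}\big(v-\tfrac1{50}\big)\,d\gamma\le4\zeta .
\]
The integrand is at least $-\zeta$ everywhere and at least $16^{-\ell}/5$ where $v\ge1/4$. Therefore $\gamma(v\ge1/4)\le25\cdot16^\ell\zeta\le2^{-\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
Assume~\eqref{eq:thin}. Let $w=U_\tau u$ and $w'=U_\tau u'$, and define the core of the wall by $E_0=\{\frac38\le w\le\frac58,\ w'\le\frac1{16}\}$.

\emph{The cutoff vanishes on almost all of the core.} The functions $u$ and $u'$ are $1/\sigma$-Lipschitz. Their values at $\rho_\tau z+\tau G$ thus have variance at most $\tau^2/\sigma^2=1/1600$, and means $w(z)$ and $w'(z)$. By Chebyshev's inequality, $U_\tau\1_{E^c}\le(64+256)/1600<1/4$ on $E_0$. Also $U_\tau\1_S<1/4$ wherever $\chi>0$. The sets $E^c,S,H,F$ cover $\R^d$, so on $E_0\cap\{\chi>0\}$ either $U_\tau\1_H\ge1/4$ or $U_\tau\1_F\ge1/4$. By~\eqref{eq:wall} and Lemma~\ref{lem:power},
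\begin{equation}\label{eq:core}
\gamma(E_0\cap\{\chi>0\})\le4\gamma(H)+2^{-\ell}=O(\sigma^2\eps).
\end{equation}

\emph{A function that jumps only on the core.} Let $\phi_1$ equal $0$ below $7/16$, equal $1$ above $9/16$, and be linear in between. Let $\phi_2(t)=(1-32t)_+$. Consider the Bernstein polynomials $\beta_j(t)=\E\phi_j(\mathrm{Bin}(q,t)/q)$. They agree with $\phi_j$ at $0$ and $1$, and
\[
\beta_j'(t)=q\,\E\big[\phi_j((Y+1)/q)-\phi_j(Y/q)\big],\qquad Y\sim\mathrm{Bin}(q-1,t).
\]
So $|\beta_1'|\le8$ and $|\beta_2'|\le32$ on $[0,1]$. By Hoeffding's inequality we can choose $q=O(\ell)$ so that $|\beta_1'(t)|\le2^{-\ell}$ for $t\notin[\frac38,\frac58]$ and $\beta_2(t)\le2^{-\ell}$ for $t>\frac1{16}$. Put $f=\beta_1(w)\beta_2(w')$. Then
\[
|f-\1_A|\le8|w-\1_A|+32w',\qquad|\nabla f|\le\frac8\sigma\big(\1_{E_0}+2^{-\ell}\big)+32|\nabla w'| .
\]
Since $\tau\le\sigma$, we have $\norm{w-\1_A}\le\norm{u-\1_A}+\norm{U_\tau\1_A-\1_A}\le2\norm{u-\1_A}$. Also $\norm{w'}^2\le\int w'd\gamma\le\eps$ and $\norm{\nabla w'}^2\le\norm{\nabla(1-\psi)^2}^2\le4\eps$. With~\eqref{eq:uclose} and~\eqref{eq:core}, this gives $\norm{f-\1_A}^2=O(\eps)$ and $\int\chi^2|\nabla f|^2d\gamma=O(\eps)$. Moreover $\gamma(\chi<1)\le8\gamma(S)\le8\eps$. Hence $Q(f)=O(\eps)$.

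\emph{Truncation.} The function $f$ is a $[0,1]$-valued multi-affine function of $q$ copies of $w$ and $q$ copies of $w'$. By Lemma~\ref{lem:smooth} it is $\sigma/\sqrt{2q}$-smooth, so $\norm{f^{>k}}^2+\norm{\nabla f^{>k}}^2\le\eps$ when $C_0$ is large. Thus $p_*=f^{\le k}$ has all the stated properties.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rank}}

Let $P=(p_1,\dots,p_N)/\sqrt N$, so that $\int PP^\top d\gamma=I/N$. Put $h=\chi|P|$ and $m=\norm h^2$, and let $\theta=P/|P|$, which is defined almost everywhere. Averaging the bounds $Q(p_j)\le1/16$ shows that $\int\chi^2\norm{\nabla P}_F^2\,d\gamma$ and $\int(1-\chi)^2|P|^2d\gamma$ are at most $1/16$. Since $\norm{\nabla P}_F^2=|\nabla|P||^2+|P|^2\norm{\nabla\theta}_F^2$, it follows that
\begin{equation}\label{eq:energies}
m\ge\frac9{16},\qquad\int h^2\norm{\nabla\theta}_F^2\,d\gamma\le\frac1{16},\qquad\norm{\nabla h}^2\le2B^2+\frac18 .
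\end{equation}
Let $\lambda=\sqrt{\log N}$. For $y\in\R^N$ define
\[
e(x,y)=\exp\big(\lambda\iprod{\theta(x),y}-\lambda^2/2\big),\qquad g_y(x)=h(x)\sqrt{e(x,y)/m}.
\]
The function $g_y$ is $\chi$ times a Lipschitz, $1$-homogeneous function of $P$, so Fact~\ref{fact:lsi} applies to it. We average the inequality over $y\sim\cN(0,I_N)$.

\emph{The gradient side.} We have $\nabla g_y=\sqrt{e/m}\,\big(\nabla h+\frac\lambda2h\,\nabla\theta^\top y\big)$. Weighted by $e(x,y)$, the vector $y$ has law $\cN(\lambda\theta(x),I)$. Also $\nabla\theta^\top\theta=0$, because $|\theta|=1$. So the cross term vanishes, and~\eqref{eq:energies} gives
\begin{equation}\label{eq:grad}
2\E_y\norm{\nabla g_y}^2=\frac2m\norm{\nabla h}^2+\frac{\lambda^2}{2m}\int h^2\norm{\nabla\theta}_F^2\,d\gamma\le8B^2+\frac12+\frac{\lambda^2}{18}.
\end{equation}

\emph{The entropy side.} Let $X,X'$ be independent with law $(h^2/m)\gamma$, and put $\bar e(y)=\norm{g_y}^2=\E e(X,y)$. We have $\E_ye=1$ and $\E_y[e\log e]=\lambda^2/2$. Relative entropy is nonnegative, so by Jensen's inequality
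\[
\E_y\Ent(g_y^2)=\int\frac{h^2}m\log\frac{h^2}m\,d\gamma+\frac{\lambda^2}2-\E_y[\bar e\log\bar e]\ge\frac{\lambda^2}2-\log\E_y\bar e^2 .
\]
A Gaussian integral gives $\E_y\bar e^2=\E N^{\iprod{\theta(X),\theta(X')}}$. The matrix $\E\theta(X)\theta(X)^\top=\frac1m\int\chi^2PP^\top d\gamma$ has trace $1$ and operator norm at most $2/N$. Hence $\E\iprod{\theta(X),\theta(X')}^2\le2/N$, and this inner product exceeds $1/4$ with probability at most $32/N$. So $\E_y\bar e^2\le N^{1/4}+32\le33N^{1/4}$, and
\[
\E_y\Ent(g_y^2)\ge\frac{\lambda^2}4-\log33 .
\]
Comparing with~\eqref{eq:grad} gives $\frac7{36}\log N\le8B^2+4$, which proves the lemma.\qed

\section{List-Decodable Manifold Recovery in Higher Codimension}

\subsection{Lifting to the Space of Discs: Proof of Theorem~\ref{thm:codim}}

Let $\theta(w)=(\sqrt{1-|w|^2},w)\in\mathbb S^c$, so that the disc~\eqref{eq:disc} is $w\mapsto Z\theta(w)$. Let $\Theta=\{\theta(w):|w|=r\}$, which consists of two points when $c=1$. On the upper hemisphere choose a smooth family of $(c+1)\times c$ matrices $R_\theta$ whose columns are an orthonormal basis of $\theta^\perp$. We replace each input point $x$ by
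\begin{equation}\label{eq:lift}
Z=x\theta^\top+YR_\theta^\top,
\end{equation}
with a fresh uniform $\theta\in\Theta$ and a fresh standard Gaussian $Y\in\R^{d\times c}$. The result is an $\alpha$-sample from a distribution $\widetilde\cD$ in dimension $d(c+1)$. Moving $x$ moves $Z$ by the same distance. We now verify the hypotheses of Theorem~\ref{thm:master} for $\widetilde\cD$.

\paragraph{The set.} Let $W=\{Z:Z\theta\in M\text{ for some }\theta\in\Theta\}$. This set is closed. It is the image under~\eqref{eq:lift} of the manifold $\Theta\times M\times\R^{d\times c}$, which has dimension $d(c+1)-1$, so it is also null. For $Z\notin W$, the disc has a mod $2$ intersection number with $M$, and this number is invariant under homotopies during which the rim avoids $M$~\cite[Chapter 2]{GP74}. Let $A$ be the set of $Z\notin W$ for which it equals $1$. Then $\partial A\subseteq W$. The map $(Z,w)\mapsto Z\theta(w)$ is a submersion, so almost every disc is transverse to $M$. Hence $\1_A=\odd_M$ almost everywhere.

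\paragraph{Its boundary measure.} We compute the Jacobian of~\eqref{eq:lift} on $\Theta\times M\times\R^{d\times c}$. Differentiating $Z\theta=x$ and $ZR_\theta=Y$ gives
\[
(dZ)\theta=dx-Z\,d\theta,\qquad(dZ)R_\theta=dY-Z\,dR_\theta .
\]
The map $dZ\mapsto((dZ)\theta,(dZ)R_\theta)$ is an isometry, and the directions $dY$ span its second component isometrically. The Jacobian is therefore the volume spanned in $\R^d$ by an orthonormal basis of $T_xM$ together with $Ze_1,\dots,Ze_{c-1}$, where the $e_i$ are an orthonormal basis of $T_\theta\Theta$. Equivalently, it is the volume $J_0$ spanned by the projections of the $Ze_i$ onto the normal space of $M$ at $x$. We also have $\norm Z_F^2=|x|^2+\norm Y_F^2$. By the area formula, for all Borel $g\ge0$,
\begin{equation}\label{eq:area}
\int g\,d\vol_{\partial A}\le a_c\int\E_{\theta,Y}[g(Z)J_0]\,d\vol_M(x),\qquad a_c=\frac{\sqrt{2\pi}\,|\mathbb S^{c-1}|}{(2\pi)^{c/2}} .
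\end{equation}

Given $x$ and $\theta$, the $Ze_i$ are independent standard Gaussians. By Gram--Schmidt, $J_0$ is distributed as $\prod_{j=2}^cn_j$, where the $n_j$ are independent and $n_j$ is the norm of a standard Gaussian in $\R^j$. Let $I_j=\int_0^\infty t^je^{-t^2/2}dt$. Then $I_1=1$, $\E n_j=I_j/I_{j-1}$ and $a_c=\sqrt{2\pi}/I_{c-1}$. So $a_c\E J_0=\sqrt{2\pi}\,\E n_c\le\sqrt{2\pi c}$. Since $\E n_j^4=j(j+2)$ and $(\E n_j)^2\ge j-1$,
\begin{equation}\label{eq:J0}
\frac{\E J_0^4}{(\E J_0)^4}\le\prod_{j=2}^c\frac{j(j+2)}{(j-1)^2}\le c^4,\qquad\text{and so}\qquad a_c(\E J_0^4)^{1/4}\le3c^{3/2}.
\end{equation}

\paragraph{The unknown density.} Let $\widetilde V(Z)=\max_{\theta\in\mathbb S^c}V(Z\theta)$, which is $L$-Lipschitz. Along a unit-speed great circle $\theta_t$, the vectors $Z\theta_t$ and $Z\dot\theta_t$ are independent standard Gaussians. Thus $\frac d{dt}V(Z\theta_t)=\iprod{\nabla V(Z\theta_t),Z\dot\theta_t}$ is $L$-subgaussian. The centered process $V(Z\theta)$ therefore has subgaussian increments with respect to $L$ times the spherical distance, and Dudley's inequality gives $\E_\gamma\widetilde V=O(L\sqrt c)$.

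Take $\psi$ from~\eqref{eq:cutoff} for $\widetilde V$. If $\psi(Z)>0$ in~\eqref{eq:lift}, then $V(x)\le t$, where $t=O(L\sqrt c+L\sqrt{\log(1/\eps)})$. By~\eqref{eq:area} and $\vol_M\le\Gamma e^V\cD$, we obtain $\psi\vol_{\partial A}\le J\widetilde\cD$ with
\[
J(Z)=\Gamma e^ta_c\,\E[J_0\1_M(x)\mid Z],\qquad x\sim\cD .
\]
By~\eqref{eq:J0} and Jensen's inequality, $\E J^3\le(3c^{3/2}\Gamma e^t)^3$. Theorem~\ref{thm:master} and Remark~\ref{rem:moment} complete the proof, after rescaling $\eps$.\qed

\subsection{From Parities to Tubes: Proof of Corollary~\ref{cor:tube}}

Constants in this proof depend on $c,K,j$. Write $Z=(z,B)$ and $\Phi(w)=F(Z\theta(w))$. We first show that $\Phi$ is nearly affine on the disc.

Fix $|w|\le1/2$. Put $X=Z\theta$, $Y_a=Z\partial_a\theta$ and $g_{ab}=\iprod{\partial_a\theta,\partial_b\theta}$. We have $\partial_a\partial_b\theta=-g_{ab}\theta+t_{ab}$ with $t_{ab}\perp\theta$. Hence
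\[
\partial_a\partial_b\Phi=\big(\nabla^2F(X)[Y_a,Y_b]-g_{ab}\Delta F(X)\big)+g_{ab}\big(\Delta F(X)-\nabla F(X)X\big)+\nabla F(X)Zt_{ab}.
\]
The vectors $Y_a,Y_b,Zt_{ab}$ are independent of $X$. Given $X$, the first and third terms are centered Gaussian polynomials of degree at most $2$ with bounded variance. Fact~\ref{fact:meyer} bounds the second term. So $\E|\partial_a\partial_b\Phi(w)|^q=O(1)$ for $q=\max(2c,4j+4)$. By Morrey's inequality, the $\frac12$-H\"older seminorm of $\nabla\Phi$ on $\{|w|\le1/2\}$ is at most a constant times the $L^q$ norm of $\nabla^2\Phi$ there. By Markov's inequality, except with probability $O(r^{q/4})=O(r^{j+1})$,
\begin{equation}\label{eq:linear}
|\Phi(w)-F(z)-\nabla F(z)Bw|\le r^{5/4}\qquad\text{for all }|w|\le r .
\end{equation}
Call $z$ \emph{good} if~\eqref{eq:linear} holds with probability $0.9$ over $B$. The other $z$ have measure $O(r^{j+1})$.

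Choose a constant $a\in(0,1)$ with two properties. For all $z$, the matrix $\nabla F(z)B$ has operator norm at most $1/a$ with probability $0.9$. If $|F(z)|\le1/K$, its least singular value is at least $a$ with probability $0.9$. Take $r$ so small that $r^{1/4}\le a/4$ and $2r/a\le1/K$. Let $m(z)=\E_B\odd_M(z,B)$. For almost every good $z$ the following hold.
\begin{itemize}
\item If $|F(z)|\le ar/2$, then with probability $0.8$ the linear homotopy from $\Phi$ to the invertible map $w\mapsto\nabla F(z)Bw$ has no zero on $|w|=r$. Then $\Phi$ has mod $2$ degree one. So $m(z)\ge0.8$.
\item If $|F(z)|\ge2r/a$, then with probability $0.8$ the map $\Phi$ has no zero on the disc. So $m(z)\le0.2$.
\end{itemize}
Apply Theorem~\ref{thm:codim} with $\eps=r^{j+1}$, and output $T=\{z:\E_Bp(z,B)\ge1/2\}$ for each $p$ in the list. For the correct $p$ we have $\norm{\E_Bp-m}^2\le r^{j+1}$. So $\{|F|\le ar/2\}\subseteq T\subseteq\{|F|<2r/a\}$ up to measure $O(r^{j+1})$, which is at most $r^j$ for small $r$.

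It remains to compare $|F|$ with the distance to $M$. Clearly $|F(z)|\le\dist(z,M)$. If $|F(z)|\le1/K$, the flow $\dot x=-\nabla F(x)^\dagger F(z)$ started at $z$ reaches $M$ at time $1$ with speed at most $K|F(z)|$. Hence $\dist(z,M)\le K|F(z)|$.\qed

\section{List-Decodable Nonparametric Regression}

\begin{theorem}\label{thm:reg-general}
Let $f$ and $V$ be unknown locally Lipschitz functions with $\E_\gamma|\nabla f|^3\le1$ and $\norm V^2+\norm{\nabla V}^2\le L^2$, and let $x$ have law $e^{-V}\gamma$. Given an $\alpha$-sample from the law of $(x,f(x))$, an algorithm of complexity $\poly(1/\alpha\eps)\cdot e^{O(L/\eps)}$ outputs a list containing $\hat f$ with $\E_\gamma|\hat f-f|\le\eps$. If $V=0$ and $f$ is $1$-Lipschitz, the complexity is $O(\sqrt{\log(1/\eps)}/\alpha\eps)$. The success probability is at least $0.98$.
\end{theorem}

\begin{proof}
Let $b$ be an integer nearest to $\E_\gamma f$. By the Poincar\'e and Chebyshev inequalities, the event $\{|f-\E_\gamma f|\le2,\ V\le2L\}$ has Gaussian measure at least $1/2$. So with probability $0.999$ at least $\alpha ne^{-2L}/4$ labels lie in $[b-3,b+3]$, even after displacements of at most $1/2$. Only $O(e^{2L}/\alpha)$ integers have this property. We try all of them and analyze the run with the correct $b$.

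Let $R=1/\eps$ in general, and let $R=1+\sqrt{2\log(1/\eps)}$ in the Lipschitz case. In both cases $\E_\gamma(|f-b|-R)_+=O(\eps)$. Put $F=(f-b)/R$ and rescale the labels, so that the inliers have the law $\cD$ of $(x,F(x))$. Let $A=\{(x,t):t\le F(x)\}\subseteq\R^{d+1}$. Parametrizing its boundary by $x$, we have
\[
\vol_{\partial A}=e^{-F^2/2}\sqrt{1+|\nabla F|^2}\;\gamma\le(1+|\nabla f|)\,e^V\cD .
\]
We apply Theorem~\ref{thm:master} with accuracy $\eps'=\eps/R$. Let $T=L/\sqrt{\eps'}$ and $\psi=\min(1,(2-V/T)_+)$, with $\psi=1$ if $L=0$. Then $\norm{\nabla\psi}^2+\norm{1-\psi}^2\le\eps'$. Take $J=(1+|\nabla f|)e^V\1_{V\le2T}$. It satisfies $\E_\cD J^3\le8e^{4T}$, and $J\le2$ in the Lipschitz case. By Remark~\ref{rem:moment} we obtain, with the stated complexity, a list containing a set $\hat A=\{p\ge1/2\}$ with $\gamma(\hat A\triangle A)=O(\eps')$. For each set in the list, output
\[
\hat f(x)=b-R+R\int_{-1}^1\1_{\hat A}(x,t)\,dt ,
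\]
which can be evaluated by univariate root finding. With $A$ in place of $\hat A$, this formula gives $f$ clipped to $[b-R,b+R]$. The Gaussian density is bounded below on $[-1,1]$, so $\E_\gamma|\hat f-f|=O(R\eps'+\eps)=O(\eps)$. Rescaling $\eps$ finishes the proof.
\end{proof}

For an unknown Gaussian we first find rough coordinates.

\begin{fact}[Ivkov and Kothari~{\cite[Theorem 1.4]{IK22}}]\label{fact:ik}
Given an $\alpha$-sample of size $n\ge d^{\poly(1/\alpha)}$ from $\cN(\mu,\Sigma)$ with $\Sigma\succ0$, one can compute $2^{\poly(1/\alpha)}$ pairs $(\hat\mu,\hat\Sigma)$ in time $n^{\poly(1/\alpha)}$ with the following property. With probability $0.99$, for one of the pairs, $\hat\Sigma^{-1/2}(x-\hat\mu)$ has law $\cN(m,S)$, where $|m|$, $\norm{S^{-1}}_{\mathrm{op}}$ and $\norm{S-I}_F$ are at most $\poly(1/\alpha)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Part 1 is contained in Theorem~\ref{thm:reg-general}. For part 2, try each change of coordinates from Fact~\ref{fact:ik} and consider the correct one. In these coordinates $f$ is $\poly(1/\alpha)$-Lipschitz, and we rescale it to be $1$-Lipschitz. Write $\cN(m,S)=e^{-V}\gamma$. The relative entropies between $\cN(m,S)$ and $\gamma$, in both orders, are $\poly(1/\alpha)$, and one of them equals $\E_\gamma V$. Also $\norm{\nabla V}^2=\norm{S^{-1}-I}_F^2+|S^{-1}m|^2$. By the Poincar\'e inequality, the hypotheses of Theorem~\ref{thm:reg-general} hold with $L=\poly(1/\alpha)$.

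The coordinates depend on the data. This is allowed by Remark~\ref{rem:affine}, and because the empirical frequencies of the labels converge uniformly over intervals. Running the algorithm with accuracy $\eps\delta/\poly(1/\alpha)$ gives $\gamma(|\hat f-f|>\eps)\le\delta$ on the original scale of the labels. By the relative entropy bound, an event of Gaussian measure $\delta$ has probability at most $\poly(1/\alpha)/\log(1/\delta)$ under $\cN(m,S)$. Choose $\delta=\delta(\alpha,\eps)$ so that this is at most $\eps$.
\end{proof}

\section{Lower Bounds on the List Size}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part we construct targets indexed by $s\in\{\pm1\}^N$, with two properties. The distance between the targets $s$ and $s'$ is at least $8\eps/N$ times their Hamming distance. And the adversary can make the law of the input independent of $s$.

These properties suffice. The targets within $\eps$ of a given hypothesis lie in a Hamming ball of radius $N/4$, which contains at most an $e^{-N/8}$ fraction of all $s$. For uniformly random $s$, success with probability $1/2$ thus requires a list of size $e^{N/8}/2$.

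Write $\bar\Phi$ for the Gaussian tail. For $a\ge1$ we have $\bar\Phi(a+1/a)=\Omega(\bar\Phi(a))$ and $\varphi_1(a)=O(a\bar\Phi(a))$.

\emph{Parts 2 and 3.} Let $i(x)$ be the index of the largest of $x_1,\dots,x_N$. Let $g(x)$ be the gap between the largest and the second largest, divided by $\sqrt2$. Put $f_s(x)=s_{i(x)}g(x)$. This function is continuous, because $g$ vanishes where $i(x)$ changes. It is piecewise linear with gradients of norm one, so it is $1$-Lipschitz. By symmetry, $\E|f_s-f_{s'}|$ is $2\E g/N$ times the Hamming distance. For each inlier $(x,y)$ the adversary adds $(x,-y)$. It then pads the sample with zeros and shuffles it. The result does not depend on $s$.

It remains to ensure that $\E g\ge4\eps$. For exponential coordinates the gap is a standard exponential for every $N\ge2$, so we take $N=d$. For Gaussian coordinates define $a$ by $\bar\Phi(a)=1/N$. With probability $N\bar\Phi(a+1/a)(1-1/N)^{N-1}=\Omega(1)$, one coordinate exceeds $a+1/a$ and the others are below $a$. So $\E g=\Omega(1/\sqrt{\log N})$, and we may take $N=\exp(\Omega(1/\eps^2))$.

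\emph{Part 1.} Let $N=\lfloor\exp(c_1\Gamma^2/\eps^2)\rfloor$ and define $a$ by $\bar\Phi(a)=C_1\eps/N$. We assume that $C_1\eps\le1/2$ and $a\ge1$, which holds for small $\eps$. In coordinates $x_0,\dots,x_N$, consider the disjoint closed sets
\[
B_{i,\pm}=\{x:\pm x_0\ge1,\ \ x_i\ge a+1/a,\ \ x_j\le a\text{ for }j\in[N]\setminus\{i\}\},
\]
and let $A_s=\bigcup_iB_{i,s_i}$. If $C_1$ is a large constant, each $B_{i,\pm}$ has measure at least $4\eps/N$, which gives the required distances. Summing over faces, the Gaussian volume of $\partial A_s$ is
\[
O(N\varphi_1(a))=O(\eps a)=O\big(\eps\sqrt{\log(N/\eps)}\big).
\]
This is at most $\Gamma$ when $c_1$ and $\eps$ are small. Let the inliers have the normalized volume measure of $\partial A_s$. The adversary adds the reflection of each inlier in the hyperplane $x_0=0$, then pads and shuffles. Again the result does not depend on $s$.
\end{proof}

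\begin{thebibliography}{DKPPS21}
\small
\bibitem[ABS15]{ABS15} S.~Arora, B.~Barak, D.~Steurer. Subexponential algorithms for unique games and related problems. \emph{J.~ACM}, 2015.
\bibitem[BBV08]{BBV08} M.-F.~Balcan, A.~Blum, S.~Vempala. A discriminative framework for clustering via similarity functions. \emph{STOC}, 2008.
\bibitem[BK21]{BK21} A.~Bakshi, P.~Kothari. List-decodable subspace recovery: dimension independent error in polynomial time. \emph{SODA}, 2021. arXiv:2002.05139.
\bibitem[BKRTV24]{BKRTV24} A.~Bakshi, P.~Kothari, G.~Rajendran, M.~Tulsiani, A.~Vijayaraghavan. Efficient certificates of anti-concentration beyond Gaussians. arXiv:2405.15084.
\bibitem[CCKL25]{CCKL25} Z.~Chen, S.~Compton, D.~Kane, J.~Li. High-accuracy list-decodable mean estimation. arXiv:2511.17822.
\bibitem[CFMP11]{CFMP11} A.~Cianchi, N.~Fusco, F.~Maggi, A.~Pratelli. On the isoperimetric deficit in Gauss space. \emph{Amer.\ J.\ Math.}, 2011.
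\bibitem[CSV17]{CSV17} M.~Charikar, J.~Steinhardt, G.~Valiant. Learning from untrusted data. \emph{STOC}, 2017.
\bibitem[DHPT25]{DHPT25} I.~Diakonikolas, S.~Hopkins, A.~Pensia, S.~Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. \emph{STOC}, 2025.
\bibitem[DKPPS21]{DKPPS21} I.~Diakonikolas, D.~Kane, A.~Pensia, T.~Pittas, A.~Stewart. Statistical query lower bounds for list-decodable linear regression. arXiv:2106.09689.
\bibitem[DKS18]{DKS18} I.~Diakonikolas, D.~Kane, A.~Stewart. Learning geometric concepts with nasty noise. \emph{STOC}, 2018.
\bibitem[FILN19]{FILN19} C.~Fefferman, S.~Ivanov, M.~Lassas, H.~Narayanan. Fitting a manifold of large reach to noisy data. arXiv:1910.05084.
\bibitem[GP74]{GP74} V.~Guillemin, A.~Pollack. \emph{Differential Topology}. Prentice-Hall, 1974.
\bibitem[GPVW12]{GPVW12} C.~Genovese, M.~Perone-Pacifico, I.~Verdinelli, L.~Wasserman. Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann.\ Statist.}, 2012.
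\bibitem[Gro75]{Gro75} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer.\ J.\ Math.}, 1975.
\bibitem[IK22]{IK22} M.~Ivkov, P.~Kothari. List-decodable covariance estimation. \emph{STOC}, 2022. arXiv:2206.10942.
\bibitem[KKK19]{KKK19} S.~Karmalkar, A.~Klivans, P.~Kothari. List-decodable linear regression. \emph{NeurIPS}, 2019.
\bibitem[Kol11]{Kol11} A.~Kolla. Spectral algorithms for unique games. \emph{Comput.\ Complexity}, 2011.
\bibitem[KOS08]{KOS08} A.~Klivans, R.~O'Donnell, R.~Servedio. Learning geometric concepts via Gaussian surface area. \emph{FOCS}, 2008.
\bibitem[KSO04]{KSO04} R.~Kolluri, J.~Shewchuk, J.~O'Brien. Spectral surface reconstruction from noisy point clouds. \emph{Symposium on Geometry Processing}, 2004.
\bibitem[KSTV25]{KSTV25} A.~Klivans, K.~Stavropoulos, K.~Tian, A.~Vasilyan. The power of iterative filtering for supervised learning with (heavy) contamination. arXiv:2505.20177.
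\bibitem[LOT14]{LOT14} J.~Lee, S.~Oveis Gharan, L.~Trevisan. Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{J.~ACM}, 2014.
\bibitem[Mic15]{Mic15} L.~Miclo. On hyperboundedness and spectrum of Markov operators. \emph{Invent.\ Math.}, 2015.
\bibitem[Nua06]{Nua06} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
\bibitem[RY20a]{RY20a} P.~Raghavendra, M.~Yau. List decodable learning via sum of squares. \emph{SODA}, 2020.
\bibitem[RY20b]{RY20b} P.~Raghavendra, M.~Yau. List decodable subspace recovery. \emph{COLT}, 2020.
\bibitem[Sto26]{Sto26} A.~Storozhenko. On the SoS certifiability of log-concave distributions. arXiv:2609.30105.
\bibitem[Wan14]{Wan14} F.-Y.~Wang. Criteria of spectral gap for Markov operators. \emph{J.~Funct.\ Anal.}, 2014.
\end{thebibliography}

\end{document}
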